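# A short proof of rigidity and uniformization for infinite circle patterns with obtuse angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Jia, Yu and Zhou extended He's rigidity and uniformization theorems for infinite circle patterns to angles in $[0,\pi)$. We give short proofs of both theorems, based on a comparison lemma for a single flower and one area estimate. The rigidity proof is self-contained. We also remove the cosine condition from rigidity in the disk, and the assumption $\sup\Theta<\pi$ from existence and uniformization.

## 1. Results

Let $\mathcal T$ be a locally finite simplicial triangulation of the open disk, with vertex set $V$, graph $G$ and base vertex $0$. Let $\Theta$ assign an angle in $[0,\pi)$ to each edge, and put $c_{ij}=\cos\Theta_{ij}$ and $g_{ij}=\sin^2\Theta_{ij}$.

A *pattern* is a family of closed disks $D_v\subset\mathbb C$, with centres $z_v$ and radii $r_v$, such that:

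- **(P1)** $|z_i-z_j|^2=r_i^2+r_j^2+2c_{ij}r_ir_j$ whenever $i\sim j$;
- **(P2)** nonadjacent vertices have disjoint disks;
- **(P3)** the map $v\mapsto z_v$, extended affinely over the faces, is an embedding.

These are the *regular circle patterns* of [GJYZ]. The *carrier* is the union of the disks and the triangles. A pattern is *locally finite* in a domain if its disks lie in the domain and every compact subset meets only finitely many of them. Write $\mathbb U$ for the open unit disk.

The angle conditions of [GJYZ] are:

- **(Z1)** On a face with angle sum $>\pi$, we have $\Theta_{ij}+\Theta_{ik}<\pi+\Theta_{jk}$ for every labelling.
- **(Z2)** A simple cycle of length $s$ that does not bound a face has angle sum $<(s-2)\pi$.
- **(Z3)** If $i\sim k\sim l$, with $i,l$ distinct and nonadjacent, then $\Theta_{ik}+\Theta_{kl}<\pi$.
- **(Z4)** On a face, $c_{jk}+c_{ij}c_{ik}\ge0$ for every labelling.

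Adding two inequalities in (Z4) gives $c_{ik}+c_{jk}\ge0$, so (Z4) implies (Z1).

The graph is *VEL-parabolic* if there are functions $m:V\to[0,\infty)$ of arbitrarily small $\ell^2$ norm whose sum along every infinite simple path from $0$ is at least $1$. Otherwise it is *VEL-hyperbolic*.

**Theorem A (rigidity).** *Let $P,P'$ be patterns for the same data $(\mathcal T,\Theta)$, and assume (Z2).*

1. *If (Z1) holds and both patterns are locally finite in $\mathbb U$, they differ by a hyperbolic isometry of $\mathbb U$.*
2. *If (Z4) holds, $\sup\Theta<\pi$, and $P$ is locally finite in $\mathbb C$, they differ by a Euclidean similarity.*

**Theorem B (existence and uniformization).** *Assume (Z1)–(Z3). There is a pattern with carrier $\mathbb C$ if and only if $G$ is VEL-parabolic. There is a pattern with carrier $\mathbb U$ if and only if $G$ is VEL-hyperbolic.*

For graphs of bounded degree, VEL-parabolicity is equivalent to recurrence of simple random walk [HS2].

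### Previous results

For $\Theta=0$ these theorems are due to Rodin–Sullivan [RS] (hexagonal rigidity), Schramm [S] and He–Schramm [HS1, HS2]. He [He] proved them for $\Theta\le\pi/2$. Mishchenko [M] proved rigidity when no two disks meet in the interior of a third.

For the present class of patterns, the only proof I know is that of Ge–Jia–Yu–Zhou. Theorems A and B contain their Theorem 1.3, their Theorem 1.4(1), and the existence of regular patterns in their Theorem 1.1. They assume in addition (Z4) in A(1), and $\sup\Theta<\pi$ in B. Their translation of these theorems to polyhedra [GJYZ, §6.3] and their separate result on weak realizations are neither used nor reproved here.

### What is new

For A(2) we keep He's outline: prove a Schwarz lemma, bound the ratio of radii (treating very large disks separately), and apply a Liouville argument. The simplifications are these.

- The Schwarz lemma comes from one linear interpolation on a flower. It treats circles, horocycles and hypercycles together and does not need (Z4).
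- The ratio bound comes from the fact that certain rectangles cannot cover a square. This replaces extremal length, its duality theorem, and the annulus and circle-counting lemmas.
- The Liouville step is applied directly to $\log(r'/r)$. No Dirichlet problems are solved and no intermediate patterns are constructed.
- Theorem B follows from one compactness argument, without a quantitative ring lemma, duality or a maximum principle. As in [GJYZ], it starts from Zhou's theorem on finite patterns.

Several ingredients are borrowed. Discrete Schwarz lemmas go back to [BS], and the length–area method to [RS, HS2]. Positivity of edge weights as a weighted Delaunay condition appears in [G]. The bound of a weight by an angle in §4 is He's, with a different proof. The use of (Z3) to exclude tangencies is Zhou's [Zh1], and Lemma 1 is close to [Zh2, §3].

## 2. Preliminaries

Assume (Z1) and (Z2) throughout. For $W\subset V$, let $\partial W$ be the set of vertices outside $W$ adjacent to $W$. Let $N[a]$ consist of $a$ and its neighbours.

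### Disks as vectors

On $\mathbb C\times\mathbb R^2$ use the Lorentz form
$$\langle(\zeta,a,b),(\zeta',a',b')\rangle=\tfrac12(ab'+a'b)-\operatorname{Re}\zeta\bar\zeta',$$
and write $y^2=\langle y,y\rangle$. For a disk $D$ with centre $z$ and radius $r$, and for $\xi\in\mathbb C$, $h\ge0$, put
$$C(D)=\frac{(z,1,|z|^2-r^2)}r,\qquad [\xi,h]=(\xi,1,|\xi|^2+h^2),\qquad q=(0,0,2).$$
Thus $[\xi,h]$ represents a point of the closed upper half-space, and $q$ represents $\infty$. With $C_v=C(D_v)$ and $\operatorname{pow}_v(\xi)=|\xi-z_v|^2-r_v^2$, we have
$$C_v^2=-1,\quad \langle C_i,C_j\rangle=c_{ij}\ \ (i\sim j),\quad \langle q,C_v\rangle=\frac1{r_v},\quad \langle[\xi,h],C_v\rangle=\frac{\operatorname{pow}_v(\xi)+h^2}{2r_v}.\tag{1}$$
Two disks have product $>1$ exactly when they are disjoint, and $<-1$ exactly when one lies in the interior of the other.

Call $y$ *future* if $y^2\ge0$ and $\langle y,q\rangle>0$, that is, if it is a positive multiple of some $[\xi,h]$. Call it *timelike* if $y^2>0$. Two future vectors have positive product if one of them is timelike.

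For a 3-cycle $ijk$ put
$$\gamma_i=c_{jk}+c_{ij}c_{ik},\qquad H=g_{ij}g_{ik}-\gamma_i^2,\qquad A_k=g_{ij}C_k+\gamma_jC_i+\gamma_iC_j.$$
The number $H=H_{ijk}$ is the determinant of the negated Gram matrix of $C_i,C_j,C_k$, so it is symmetric in the three vertices. Expansion gives
$$A_k\perp C_i,C_j,\qquad \langle A_k,C_k\rangle=-H,\qquad A_k^2=-g_{ij}H.$$
Since $\gamma_i\pm\sin\Theta_{ij}\sin\Theta_{ik}=\cos\Theta_{jk}+\cos(\Theta_{ij}\mp\Theta_{ik})$, we have:

- **(F1)** If the angle sum is $\le\pi$, then $H\le0$ and $\gamma_i,\gamma_j,\gamma_k\ge0$. These inequalities are strict if the sum is $<\pi$.
- **(F2)** A face with angle sum $>\pi$ has $H>0$.

The next lemma uses only (P1) and (P2). It also applies to disks indexed by an induced subgraph.

**Lemma 1.** *Let $ij$ be an edge, with faces $ijk$ and $ijl$.*

*(a) Three disks with a common point form a face. No point lies in four disks.*

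*(b) There is a future vector $y_{ij}\perp C_i,C_j$ with $\langle y_{ij},C_m\rangle>0$ for all $m\ne i,j$, with one possible exception. If $\Theta_{ij}=0$, the product may vanish for one of $k,l$, whose face then has angle sum $\pi$.*

*(c) If both faces have $H>0$, then $A_k/\sqrt{H_{ijk}}+A_l/\sqrt{H_{ijl}}$ is future.*

*Proof.* (a) A 3-cycle that is not a face has angle sum $<\pi$. By (F1), the sum of its three vectors $A$ is a positive combination of its three vectors $C$, and has product $-H>0$ with each of them. This sum is therefore future and timelike. Its product with every $[\xi,0]$ is positive, so no $\xi$ lies in all three disks. Four disks with a common point would give a tetrahedral sphere in $\mathcal T$.

(b), (c) By (1) and (a), we have:

$(*)$ A future vector orthogonal to $C_i,C_j$ has nonpositive product with at most one other $C_m$, and then $m\in\{k,l\}$.

If $\Theta_{ij}=0$, take $y_{ij}=C_i+C_j$. Both faces have angle sum $\le\pi$ by (Z1). Hence $\langle y_{ij},C_k\rangle=c_{ik}+c_{jk}\ge0$, with equality only for angle sum $\pi$, and likewise for $l$.

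If $\Theta_{ij}>0$, the unit future vectors orthogonal to $C_i,C_j$ form a hyperbolic geodesic $y(\tau)$. On it, $g_{ij}\langle y,C_k\rangle=\langle y,A_k\rangle$. When $H_{ijk}\le0$ this is always positive, because $A_k$ is future. When $H_{ijk}>0$ it equals $\pm\sqrt{g_{ij}H_{ijk}}\,\sinh(\tau-\tau_k)$.

So each of $k,l$ excludes at most a closed ray, and the rays are disjoint by $(*)$. Any remaining point proves (b). In case (c), disjointness of the two rays makes the sum of the two signed $\sinh$ terms positive for all $\tau$, which proves (c). ∎

### Fences

For $X\subset V$, the faces having vertices both in and outside $X$ form strips. One side of each strip is a walk in $X$, and the other is a walk in $\partial X$. The midline of a finite strip is a Jordan curve.

Let $W$ be finite and connected, and let $\widehat W$ be its union with the finite components of $G-W$. Both $\widehat W$ and its complement are connected, so $\widehat W$ has a single strip. Its outer walk is the *fence* $\Gamma(W)$, with vertex set $\partial\widehat W\subset\partial W$.

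Let $\Omega$ be the image of the embedding in (P3), a simply connected domain. In any pattern, the fence is a closed polygon covered by the disks of its vertices. It winds once around the centres of $\widehat W$. It does not wind around any other centre off the polygon, or around any point outside $\Omega$.

**Lemma 2.** *The carrier is $\Omega$. The pattern is locally finite in $\Omega$ and accumulates at every point of $\partial\Omega$.*

*Proof.* If $W\supset N[i]$, the fence misses $D_i$ and winds around $z_i$, so $D_i\subset\Omega$. Any compact subset of $\Omega$ is enclosed by some fence. All but finitely many disks miss that fence and are not enclosed by it, so they miss the compact set. Finally, every neighbourhood of a point of $\partial\Omega$ meets infinitely many edges, and hence infinitely many disks. ∎

Thus being locally finite in $\mathbb C$ or in $\mathbb U$ is the same as having that carrier.

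### The area estimate

Fix $\xi\in\mathbb C$. Let $\ell$ be the measure $dt/t$ on $(0,\infty)$, and put
$$J_v=\{|z-\xi|:z\in D_v\},\qquad m_v^\rho=\ell\bigl(J_v\cap[\rho,e\rho]\bigr).$$
If the disks of a walk cross the annulus $\rho\le|z-\xi|\le e\rho$, then $m^\rho$ sums to at least $1$ over its vertices.

**Lemma 3.** $\sum_v(m_v^\rho)^2\le192$.

*Proof.* If $m_v^\rho>0$, then $D_v$ contains a disk of diameter $\rho m_v^\rho$ lying within distance $4\rho$ of $\xi$. No point is covered more than three times. Compare areas. ∎

Consequently $m^\rho\to0$ weakly in $\ell^2$ as $\rho\to\infty$. The same holds as $\rho\to0$ if $\xi$ lies in no disk. By Mazur's lemma, in either limit the $m^\rho$ have finite convex combinations of arbitrarily small norm.

## 3. The Schwarz lemma

Fix a vertex $i$ and a future vector $y\perp C_i$ with $y^2=1$. Choosing $y$ amounts to recentring $D_i$ by a Möbius map. For $j\sim i$ put
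$$x_j=\langle y,C_j\rangle,\qquad e_j=C_j+c_{ij}C_i-x_jy.$$
The vectors $e_j$ lie in the plane $\{y,C_i\}^\perp$, which is Euclidean for the form $-\langle\cdot,\cdot\rangle$. For a face $ijk$,
$$E_j:=|e_j|^2=x_j^2+g_{ij},\qquad e_j\cdot e_k=x_jx_k-\gamma_i.$$
If $g_{ij}=0$, then $x_j=\langle y,C_i+C_j\rangle>0$. So $E_j>0$ always.

These formulas express the angle $\theta\in[0,\pi]$ between $e_j$ and $e_k$ as a function of $x_j,x_k$. Put
$$\Delta^2=E_jE_k-(x_jx_k-\gamma_i)^2=g_{ik}x_j^2+g_{ij}x_k^2+2\gamma_ix_jx_k+H,\tag{2}$$
with $\Delta\ge0$, and put $L=g_{ij}x_k+\gamma_ix_j=\langle y,A_k\rangle$. Differentiating $\cos\theta$ and expanding give
$$\frac{\partial\theta}{\partial x_j}=-\frac{L}{E_j\Delta},\qquad g_{ij}\Delta^2=L^2+HE_j.\tag{3}$$

Suppose $y$ is proportional to $p+\kappa_iC_i$, where $\kappa_v=\langle p,C_v\rangle$. Then (2) becomes
$$(p^2+\kappa_i^2)\Delta^2=Q(\kappa)+Hp^2,\qquad Q(\kappa)=\sum_{\rm cyclic}\bigl(g_{jk}\kappa_i^2+2\gamma_i\kappa_j\kappa_k\bigr).$$
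Using (2) when $H>0$, and this formula with (F1) when $H\le0$, we get
$$\Delta>0\quad\text{whenever } p^2\le0\text{ and }\kappa_i,\kappa_j,\kappa_k>0.\tag{4}$$

The choice $p=q$ gives $y_0=r_iq+C_i$ and $x_j=r_i/r_j+c_{ij}$. If we translate so that $z_i=0$, then $e_j=(z_j/r_j,0,0)$. So for $y_0$, the angle $\theta$ is the angle at $z_i$ of the triangle of centres. By (4), condition (P1) alone makes this triangle nondegenerate.

Call a future timelike vector $y\perp C_i$ *good* if, for every face $ijk$, the determinants $\det(y,C_i,C_j,C_k)$ and $\det(q,C_i,C_j,C_k)$ have the same nonzero sign. Equivalently, each pair $e_j,e_k$ is oriented as it is for $y_0$.

**Lemma 4 (flower comparison).** *Let $P,P'$ be patterns for the same data. Let $y\perp C_i$ be good, and let $y'\perp C_i'$ be future with $y'^2>y^2$. Then $\langle y',C_j'\rangle>\langle y,C_j\rangle$ for some $j\sim i$.*

*Proof.* Suppose not, and scale both vectors so that $y^2=1$. Subtract from $y'$ a positive multiple of some $y'_{ij}$ from Lemma 1(b), until $y'^2=1$. Then $x'\le x$ coordinatewise and $x'\ne x$. Let $S(x)$ be the sum of the angles $\theta$ over the faces at $i$.

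*The two angle sums.* Consecutive vectors $e_j,e_k$ never point in the same direction. Indeed, $e_j=se_k$ with $s>0$ would make $(C_j+c_{ij}C_i)-s(C_k+c_{ik}C_i)$ a nonzero multiple of $y$. But its square is $-g_{ij}-2s\gamma_i-s^2g_{ik}$, which is $\le0$ by (F1) and (F2).

So the oriented angles between consecutive vectors lie in $(0,2\pi)$ and vary continuously with $y$. Their sum is $2\pi$ at $y_0$, and hence for every $y$. The same holds in $P'$. Since $y$ is good,
$$S(x)=2\pi\ge S(x').$$
We contradict this by showing that every $\partial S/\partial x_j$ is negative along $(1-t)x+tx'$ for $0\le t<1$.

*Positivity of $\Delta$ on this segment.* If $H>0$, use (2). If $H\le0$ and $g_{ij}>0$, then $A_k$ and $A_k'$ are future, so $L>0$ at both ends and hence throughout. The function $L-\sqrt{-HE_j}$ is concave in $t$. By (3), it is positive at $t=0$ and nonnegative at $t=1$, so $\Delta>0$ for $t<1$. The case $g_{ik}>0$ is symmetric. If $g_{ij}=g_{ik}=0$, then $\Delta^2=\gamma_i(2x_jx_k-\gamma_i)$, and concavity of $\sqrt{x_jx_k}$ gives the same conclusion.

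*The sign of the derivative.* By (3), we need the sum of $L/\Delta$ over the two faces at $ij$ to be positive. If $g_{ij}=0$, then $L=(c_{ik}+c_{jk})x_j$, and this follows from Lemma 1(b). Otherwise $L/\Delta$ is $\sqrt{g_{ij}}$ times
$$\frac{L}{\sqrt{L^2+HE_j}}.$$
This fraction is $\ge1$ when $H\le0$, and lies in $(-1,1)$ when $H>0$. That leaves only the case in which both faces have $H>0$. The fraction is then the same odd increasing function of $L/\sqrt H$ for both faces. The sum of the two numbers $L/\sqrt H$ is affine in $t$, and is positive at both ends by Lemma 1(c). ∎

**Lemma 5 (Schwarz lemma).** *Let $P,P'$ be patterns for the same data. Choose $W\subset V$ and $p$ in one of two ways:*

*(i) $p=-C(B)$, where the disk $B$ contains $D_v$ in its interior for all $v\in W\cup\partial W$;*

*(ii) $p=C_a$ and $W=V\setminus N[a]$, where $P$ has carrier $\mathbb C$.*

*Let $p'=-\alpha C(B')$, where $0<\alpha\le1$ and $B'$ is a closed disk in the carrier of $P'$ that contains some disk of $P'$. Put $\kappa_v=\langle p,C_v\rangle$ and $\kappa_v'=\langle p',C_v'\rangle$. If $\kappa'\le\kappa$ on $\partial W$, then $\kappa'\le\kappa$ on $W$.*

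*Proof.* For $i\in W$ we have $\kappa_i>1$, and $y=p+\kappa_iC_i$ is future, with $y^2=\kappa_i^2-1$. We first check that $y$ is good.

In case (i), enlarge $B$ concentrically. The direction of $p$ tends to that of $q$, and no determinant vanishes on the way, by (4).

In case (ii), let $\Phi$ be the piecewise affine function with $\Phi(z_v)=\operatorname{pow}_v(0)$. By (1) and Lemma 1(b), $\Phi$ has a strictly convex crease along every edge. Since it is defined on all of $\mathbb C$, it is convex, and away from any given face it lies strictly above the plane of that face. Hence, for a face $ijk$ not containing $a$, the vector $C_a$ is a positive multiple of $q$ modulo $C_i,C_j,C_k$. So $y$ is good.

No disk of $P'$ contains another. Therefore $\kappa_v'>1$ forces $D_v'\subset B'$, and this happens for only finitely many $v$. If the conclusion fails, then
$$t=\max_{v\in W}r_v'(\kappa_v'-\kappa_v)>0$$
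is attained at some vertex $i$. Put $y'=p'-tq+\kappa_iC_i'$, which is orthogonal to $C_i'$. If $R'$ is the radius of $B'$, then
$$y'^2=\kappa_i^2-\alpha^2+\frac{2t\alpha}{R'}>y^2,\qquad \langle y',q\rangle=\frac{\kappa_i}{r_i'}-\frac{\alpha}{R'}>0.$$
The choice of $t$ and the boundary hypothesis give $\langle y',C_j'\rangle\le\langle y,C_j\rangle$ for all $j\sim i$. This contradicts Lemma 4. ∎

**Proof of Theorem A(1).** Apply Lemma 5(i) with $W=V$, $B=\overline{\mathbb U}$, $\alpha=1$ and $B'=\{|z|\le R'\}$. Let $R'\uparrow1$, and then exchange the patterns. For $p=-C(\overline{\mathbb U})$ we get $\langle p,C_v\rangle=\langle p,C_v'\rangle$ for every $v$. In other words, the hyperbolic radii agree.

For each face, the bases $(p,C_i,C_j,C_k)$ and $(p,C_i',C_j',C_k')$ have the same Gram matrix, so a Lorentz isometry takes one to the other. The isometries for adjacent faces agree on a hyperplane and, by goodness, have the same determinant. They therefore coincide. The common isometry fixes $p$, so it induces a hyperbolic isometry of $\mathbb U$ taking $P$ to $P'$. ∎

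## 4. Proof of Theorem A(2)

Translate so that $z_0=z_0'=0$, and take $\xi=0$ in both patterns. Put $\lambda_v=r_v'/r_v$ and $d_v=\operatorname{dist}(0,D_v)$, and define $d_v'$ likewise.

For $t>r_0$, let $W_t$ be the component containing $0$ of $\{v:D_v\subset\{|z|<t\}\}$. These finite sets exhaust $V$, and $t\in J_v$ for every $v\in\partial W_t$.

### Step 1. The carrier of $P'$ is $\mathbb C$

The spherical diameters $\sigma_v$ of the disks $D_v'$ are square summable, by Lemma 1(a). Hence, as $\rho\to\infty$,
$$\int_\rho^{e\rho}\sum_{v\in\Gamma(W_t)}\sigma_v\,\frac{dt}t\le\sum_v\sigma_vm_v^\rho\longrightarrow0.$$
So there are fences $\Gamma(W_t)$, with $t\to\infty$, whose spherical diameters in $P'$ tend to zero. They all wind around two fixed centres, so they converge to $\infty$. They therefore enclose arbitrarily large disks, and $\Omega'=\mathbb C$.

The two patterns now play symmetric roles.

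### Step 2. The function $\log\lambda$ is bounded

**Case I.** *For some $T\ge1$, all but finitely many $v$ satisfy $\min(\ell(J_v),\ell(J_v'))\le T$.*

Fix an integer $n>1152\,T$. For a vertex $a$ tending to infinity, put
$$I=[e^{-n}|z_a|,|z_a|],\quad I'=[|z_a'|,e^n|z_a'|],\quad \ell_v=\ell(J_v\cap I),\quad \ell_v'=\ell(J_v'\cap I').$$
Cut $I$ into $n$ intervals $[\rho,e\rho]$. Since $J_v$ is an interval, $\ell_v\min(\ell_v,1)\le3\sum_\rho(m_v^\rho)^2$. The same applies to $I'$. The exceptional vertices eventually have $\ell_v=0$, so Lemma 3 gives
$$\sum_v\ell_v\ell_v'\le T\sum_v\bigl(\ell_v\min(\ell_v,1)+\ell_v'\min(\ell_v',1)\bigr)\le1152\,Tn<n^2.$$
Thus the rectangles $J_v\times J_v'$ miss some interior point $(t,t')$ of $I\times I'$. It follows that the fence $\Gamma(W_t)$, drawn in $P'$, misses the circle $|z|=t'$.

Every centre of $P$ has a neighbouring centre of larger modulus. So $a$ is joined to infinity outside $W_t$, and $a\notin\widehat W_t$. The fence in $P'$ therefore winds around $0$, and either passes through $z_a'$ or does not wind around it. Both points are inside the circle $|z|=t'$, so the fence is inside it too.

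Hence $|z_v'|<t'$ for all $v\in W_t\cup\partial W_t$. For distant $a$, the corresponding disks lie in $\{|z|<2t'\}$, because $r_v'<|z_v'|$ for all but at most three fixed vertices.

Apply Lemma 5(i) with the patterns exchanged, using $\{|z|\le2t'\}$ for $P'$, and $\{|z|\le t\}$ with $\alpha=1$ for $P$. The inequality in question is
$$\frac{t^2-\operatorname{pow}_v(0)}{2tr_v}\le\frac{4t'^2-\operatorname{pow}'_v(0)}{4t'r_v'}.$$
On $\partial W_t$ the left side is at most $1$ and the right side exceeds $1$. So the inequality holds on $W_t$. For each fixed vertex $i$, this gives
$$\lambda_i\le(2+o(1))\,e^{2n}\,|z_a'|/|z_a|.$$
By symmetry, $1/\lambda_j\le(2+o(1))e^{2n}|z_a|/|z_a'|$ for each fixed $j$. Multiplying gives $\lambda_i/\lambda_j\le4e^{2n}$.

**Case II.** *Otherwise, there is a sequence of distinct vertices $a$ along which $d_a/r_a\to0$ and $d_a'/r_a'\to0$.*

Fix $i$ and translate so that $z_i=z_i'=0$. This changes $d_a$ and $d_a'$, which tend to infinity, by $O(1)$. Put $o=[0,0]$ and $\delta_v=\langle o,C_v'\rangle$. Then $\delta_a\sim d_a'$, and eventually $\delta_v>0$ on $N[a]$.

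We first find $y=[\zeta,h]\perp C_a'$ such that
$$\langle y,C_v'\rangle\ge0\quad(v\sim a),\qquad |\zeta|^2+h^2=O(\delta_a^2).\tag{5}$$
Let $Y=o+\delta_aC_a'$ be the projection of $o$ to $C_a'^\perp$, so that $Y^2=\delta_a^2$. If $Y$ has nonnegative product with every neighbour of $a$, keep it.

Otherwise $x=\delta_v+c_{av}\delta_a<0$ for some $v\sim a$. Then $\Theta_{av}$ is obtuse, so $g_{av}$ is bounded below, because $\sup\Theta<\pi$. Replace $Y$ by the projection of $o$ to $\{C_a',C_v'\}^\perp$. Now
$$Y^2=\delta_a^2+x^2/g_{av}\le\delta_a^2/g_{av}.$$
For the two faces $avm$, condition (Z4) gives $g_{av}\langle Y,C_m'\rangle=\langle o,A_m'\rangle\ge0$. The remaining neighbours are covered by $(*)$.

In either case $\langle Y,o\rangle=Y^2>0$, so $Y$ is future, say $Y=\beta[\zeta,h]$. The same identity reads $\beta(|\zeta|^2+h^2)/2=\beta^2h^2$. Thus $\beta\ge\frac12$ and $|\zeta|^2+h^2\le4Y^2$, which proves (5).

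Now put $p'=C_a'-2y/r_a'$. Then
$$\langle p',q\rangle=-1/r_a',\qquad p'^2=-1+4h^2/r_a'^2\longrightarrow-1.$$
So $p'=-\alpha C(B')$, where $\alpha\le1$, $\alpha\to1$, and $B'$ has radius $\alpha r_a'\to\infty$. Since $r_i'C_i'=o-\frac12r_i'^2q$,
$$r_i'\langle p',C_i'\rangle\ge\langle p',o\rangle=\delta_a-O(\delta_a^2/r_a')\sim d_a'.$$
In particular, $B'$ eventually contains $D_i'$.

By (5), $\langle p',C_v'\rangle\le c_{av}=\langle C_a,C_v\rangle$ for all $v\sim a$. Lemma 5(ii) therefore gives $\langle p',C_i'\rangle\le\langle C_a,C_i\rangle\sim d_a/r_i$, and so
$$\lambda_i\ge(1-o(1))\,d_a'/d_a.$$
By symmetry, $1/\lambda_j\ge(1-o(1))\,d_a/d_a'$ for each fixed $j$. Hence $\lambda_i\ge\lambda_j$ for all $i,j$, and $\lambda$ is constant in this case.

### Step 3. The bounded function $u=\log\lambda$ is constant

For arbitrary positive radii on a face $ijk$, put $b_v=1/r_v$. By (3) with $p=q$, the angle $\theta_i$ of the triangle of centres satisfies
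$$\omega_{ij}^k:=\frac{\partial\theta_i}{\partial\log r_j}=\frac{b_ib_j}{b_i^2+b_j^2+2c_{ij}b_ib_j}\cdot\frac{g_{ij}b_k+\gamma_ib_j+\gamma_jb_i}{\sqrt{Q(b)}}.$$
This is symmetric in $i,j$. By (Z4), all coefficients in the second factor are nonnegative. Since $\sup\Theta<\pi$, the first denominator is uniformly comparable to $b_i^2+b_j^2$. So changing the radii by bounded factors changes $\omega_{ij}^k$ by a uniformly bounded factor.

Multiplying $r_i$ by $e^s$, for $0\le s\le1$, lowers the positive number $\theta_i$ at the rate $\omega_{ij}^k+\omega_{ik}^j$. The comparability just noted therefore gives $\omega_{ij}^k\le\text{const}\cdot\theta_i$.

Let $w_{ij}$ be the average of $\omega_{ij}^k+\omega_{ij}^l$ over the radii $r_ve^{su_v}$, $0\le s\le1$. It is symmetric and positive (use Lemma 1(b) if $g_{ij}=0$). Both patterns have angle sum $2\pi$ at each vertex, and $u$ is bounded. Hence, for some constant $K$,
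$$\sum_{j\sim i}w_{ij}(u_j-u_i)=0,\qquad \sum_{j\sim i}w_{ij}\le K.$$
For finitely supported $\phi$, multiply the first equation by $\phi_i^2u_i$ and sum over $i$. This gives
$$\sum_{ij}w_{ij}(\phi_iu_i-\phi_ju_j)^2=\sum_{ij}w_{ij}u_iu_j(\phi_i-\phi_j)^2.\tag{6}$$

The function $\phi_v^\rho=\ell([\rho,e\rho]\cap[d_v,\infty))$ has finite support and equals $1$ when $d_v\le\rho$. On edges it satisfies $|\phi_i^\rho-\phi_j^\rho|\le m_i^\rho+m_j^\rho$. Take a convex combination $m$ of the $m^\rho$, with large $\rho$ and small norm, and the same combination $\phi$ of the $\phi^\rho$.

The right side of (6) is then at most $4K\|u\|_\infty^2\|m\|^2$, which is arbitrarily small, while $\phi=1$ at both ends of any prescribed edge. So $u$ is constant. All triangles of centres are scaled by the same factor, and the patterns are similar. ∎

## 5. Proof of Theorem B

Any segment in $\Omega$ is *tracked* by a walk whose disks meet it. For each edge that the segment meets, in order, choose an endpoint whose disk contains the meeting point. Consecutive choices lie in a common face.

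### The carrier determines the type

If the carrier is $\mathbb C$, convex combinations of the $m^\rho$, with $\xi=z_0$ and $\rho\to\infty$, show that $G$ is VEL-parabolic.

Suppose the carrier is $\mathbb U$, and let $m$ have sum at least $1$ on every infinite simple path from $0$. Take a short vertical segment through $z_0$, of length $\eta$. From each of its points, track the horizontal segment to $\partial\mathbb U$. Each resulting walk yields an infinite simple path from $0$. Integrating over the starting point gives
$$\eta\le\sum_v2r_vm_v\le2\sqrt3\,\|m\|.$$
So $G$ is VEL-hyperbolic.

It remains to construct a pattern whose carrier is a round disk or the plane. We use the following finite theorem, stated with one hypothesis slightly strengthened.

**Theorem (Zhou [Zh1, Theorem 1.4]).** *Consider a triangulation of the sphere with more than four vertices, and angles in $[0,\pi)$ satisfying (Z3). Suppose that $\Theta_{ij}+\Theta_{ik}<\pi+\Theta_{jk}$ for every labelling of every face. Suppose also that separating 3-cycles and 4-cycles have angle sums $<\pi$ and $<2\pi$, respectively. Then there is a family of disks on the sphere with exactly this contact graph and these intersection angles.*

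### Step 1. Finite approximations

Exhaust $\mathcal T$ by triangulated closed disks $\mathcal T_n$ whose boundary cycles have no exterior chords. (Take shortest cycles enclosing larger and larger connected sets.) Join the boundary of $\mathcal T_n$ to one new vertex. Give the new edges angle $0$ and the old edges angles $(1-1/n)\Theta$.

Conditions (Z1)–(Z3) give the hypotheses of Zhou's theorem. Normalize the resulting disks $D_v^n$ so that $D_0^n=\overline{\mathbb U}$ and the new vertex has disk $\{|z|\ge R_n\}$. The other disks lie in $\{|z|\le R_n\}$, and the boundary disks touch its circle. They satisfy (P1) and (P2) for the scaled angles, for which the exception in Lemma 1(b) does not occur.

Let $K_n\subset\mathbb R^3$ be the convex hull of the upward vertical rays from the points $(z_v^n,\operatorname{pow}_v^n(0))$, $v\in\mathcal T_n$. For fixed $\xi$, the number $\operatorname{pow}_v^n(\xi)$ is an affine function of this point, increasing upward. So Lemma 1(b) says that each edge of $\mathcal T_n$ lifts to a lower edge of $K_n$ containing no other lifted point. The straight-line drawing of the graph is therefore planar.

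Fix a face and let $n$ be large. Removing a vertex, an edge or a face, together with its vertices, does not disconnect $G$. So every other vertex of $\mathcal T_n$ is joined to a boundary vertex by a path avoiding the face. The disk of that boundary vertex misses the sides of the triangle and reaches $|z|=R_n$, so it lies outside the triangle.

The triangle thus contains no other centre, and is the projection of a facet of $K_n$. Hence, for large $n$, any given finite subcomplex is embedded, and any given vertex has the same neighbours in $K_n$ as in $G$.

Pass to a subsequence along which $R_n\to R\le\infty$ and each $D_v^n$ converges on the sphere to a set $D_v$. This set is a point, a disk or a half-plane. Call $v$ *degenerate* if it is a point. We will use the following fact twice.

$(**)$ If $i\sim k\sim l$ are nondegenerate, with $i,l$ distinct and nonadjacent, then $D_i\cap D_k\cap D_l=\emptyset$.

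Indeed, $D_i$ and $D_l$ have disjoint interiors, so they would be tangent at a common point $\xi$ of the three. Then $C_i+C_l$ is a nonnegative multiple of the null vector of $\xi$. This gives $c_{ik}+c_{kl}\le0$, contrary to (Z3).

### Step 2. Every limit is a Euclidean disk

Suppose some vertex is degenerate. Let $X$ be the component of nondegenerate vertices containing $0$, and take one of its strips. The walk on the outer side consists of degenerate vertices, all with the same limit $\xi$. The circles on the inner side all pass through $\xi$.

By $(**)$, the vertices of the inner walk are pairwise adjacent. Any three of their vectors are orthogonal to a common null vector, so they have $H\ge0$ and form a face by (F1) and (Z2). These vertices therefore form a simplex $\sigma$.

The strip is thus finite. Since $G-\sigma$ is connected, its midline encloses exactly $\sigma$, and $X=\sigma$. In particular $\xi\in\partial D_0$. But for large $n$ the outer walk winds around $z_0^n=0$, while it converges to $\xi\ne0$. This is a contradiction.

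If some $D_v$ were a half-plane, every fence enclosing $N[v]$ would also contain a half-plane. We would obtain three pairwise nonadjacent half-planes. Their interiors would be disjoint, which is impossible.

### Step 3. The limit is a pattern

Condition (P1) passes to the limit. The triangles remain nondegenerate, with disjoint interiors and angle sum $2\pi$ at each vertex. This gives (P3).

To prove (P2), suppose $\xi\in D_i\cap D_j$ with $i,j$ distinct and nonadjacent. The vertices with
$$\operatorname{pow}_v^n(\xi)\le\max\bigl(\operatorname{pow}_i^n(\xi),\operatorname{pow}_j^n(\xi)\bigr)$$
span a connected subgraph of $K_n$, since an affine function bounded below can be decreased along edges to its minimum. A shortest path from $i$ to $j$ in this subgraph begins $i,k,l$, with $l$ not adjacent to $i$. For large $n$ these are edges of $G$, so along a subsequence $k$ and $l$ are fixed. In the limit $\xi\in D_i\cap D_k\cap D_l$, contradicting $(**)$.

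### Step 4. The carrier is $\{|z|<R\}$

We have $\Omega\subset\{|z|<R\}$. Suppose the inclusion is proper. Let $\xi\in\partial\Omega$ be a point nearest to $0$, and choose
$$|\xi|<t_1<t_2<\min(R,et_1).$$
Track the segment $[0,\xi)$ by a walk $v_0,v_1,\dots$. Each vertex occurs finitely often, so bounded overlap forces the disks to converge to $\xi$. After discarding an initial part of the walk, they all lie in $\{|z|<t_1\}$.

By Lemma 2, $\xi$ lies in no disk. So the functions $m^\rho$ of the limit pattern, centred at $\xi$ and with $e\rho<|z_{v_0}-\xi|$, have a convex combination $m$ of arbitrarily small norm. Choose $N$ so that $|z_{v_N}-\xi|$ is less than every $\rho$ used. Then choose $n$ so large that $R_n>t_2$ and $D_{v_0}^n,\dots,D_{v_N}^n$ lie in $\{|z|<t_1\}$.

For $t\in[t_1,t_2]$, let $W$ be the component containing $v_0,\dots,v_N$ of
$$\{v\in\mathcal T_n:D_v^n\subset\{|z|<t\}\}.$$
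It contains no boundary vertex of $\mathcal T_n$. Hence its fence lies in $\mathcal T_n$, and the disks $D_v^n$ of the fence all meet $|z|=t$.

In the limit pattern, this fence winds around $z_{v_0}$ and $z_{v_N}$ but not around $\xi$. It therefore crosses every annulus used to define $m$, so $m$ sums to at least $1$ over it. Integrate against $dt/t$ and apply Lemma 3 to the disks $D_v^n$, with centre $0$. We obtain
$$\log(t_2/t_1)\le\sqrt{192}\,\|m\|,$$
which is false when $\|m\|$ is small.

So the carrier is $\mathbb C$ if $R=\infty$, and becomes $\mathbb U$ after scaling if $R<\infty$. ∎

## References

- **[BS]** A. F. Beardon and K. Stephenson, *The Schwarz–Pick lemma for circle packings*, Illinois J. Math. 35 (1991).
- **[G]** D. Glickenstein, *Discrete conformal variations and scalar curvature on piecewise flat two- and three-dimensional manifolds*, J. Differential Geom. 87 (2011).
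- **[GJYZ]** H. Ge, L. Jia, H. Yu and P. Zhou, *Characterizations of infinite circle patterns and convex polyhedra in hyperbolic 3-space*, arXiv:2511.09368.
- **[He]** Z.-X. He, *Rigidity of infinite disk patterns*, Ann. of Math. 149 (1999), 1–33.
- **[HS1]** Z.-X. He and O. Schramm, *Fixed points, Koebe uniformization and circle packings*, Ann. of Math. 137 (1993), 369–406.
- **[HS2]** Z.-X. He and O. Schramm, *Hyperbolic and parabolic packings*, Discrete Comput. Geom. 14 (1995).
- **[M]** A. M. Mishchenko, *Rigidity of thin disk configurations, via fixed-point index*, arXiv:1302.2380.
- **[RS]** B. Rodin and D. Sullivan, *The convergence of circle packings to the Riemann mapping*, J. Differential Geom. 26 (1987).
- **[S]** O. Schramm, *Rigidity of infinite (circle) packings*, J. Amer. Math. Soc. 4 (1991).
- **[Zh1]** Z. Zhou, *Producing circle patterns via configurations*, arXiv:2010.13076.
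- **[Zh2]** Z. Zhou, *Generalizing Andreev's Theorem via circle patterns*, arXiv:2308.14386.
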